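# A short proof of the Giné–Koltchinskii inequality for ratio type empirical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the concentration theorem of Giné and Koltchinskii for ratio type empirical processes from first principles, with constants $K=3$ and $C=5/2$. The original proof rests on Talagrand's inequality for empirical processes. We replace that input by an elementary inequality for two numbers and one supermartingale. The argument treats both tails and both the Gaussian and Poisson regimes at once, and it proves Talagrand's inequality too. We also prove Giné and Koltchinskii's bound for expected suprema without the contraction principle or a fixed-point inequality.

## 1. The theorem, previous proofs, and what is new

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and empirical measure $P_n$. Function classes are countable and consist of measurable functions; Section 5 covers the usual uncountable case.

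Let $\mathcal F_1,\dots,\mathcal F_l$ be classes of $[0,1]$-valued functions. Let $\phi_j,s_j,v_j$ be positive numbers with
$$v_j\ge E\sup_{f\in\mathcal F_j}\sum_{i=1}^n(f(X_i)-Pf)^2 .$$
Put
$$Z_j=n\sup_{f\in\mathcal F_j}|P_nf-Pf|,\qquad 
t_j=\begin{cases}2\sqrt{s_jv_j},& s_j\le 2v_j,\\ 2s_j/\log(s_j/v_j),& s_j>2v_j,\end{cases}$$
$$R=\max_j\frac{Z_j}{n\phi_j},\qquad \beta=\max_j\frac{EZ_j}{n\phi_j},\qquad \tau=\max_j\frac{t_j}{n\phi_j}.$$

**Theorem 1.** *With $p=\sum_j e^{-s_j/3}$,*
$$\Pr\{|R-\beta|\ge\tau\}\le 2p,\qquad \Pr\{|R-ER|\ge\tfrac52\tau\}\le 2p .$$

To recover the main theorem of Giné and Koltchinskii [4, Theorem 2.1], take $\rho_j=rq^j$, $\phi_j=\phi(\rho_j)$, $v_j=n\overline V_{n,q}(\rho_j)$ and
$$\mathcal F_j=\{f\in\mathcal F:\rho_{j-1}<\sigma_Pf\le\rho_j\wedge\delta\}.$$
Slices that are empty or have $v_j=0$ contribute nothing and can be discarded. In the notation of [4],
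$$R=\sup_{r<\sigma_Pf\le\delta}\frac{|P_nf-Pf|}{\phi_q(\sigma_Pf)},\qquad \beta=\beta_{n,q,\phi},\qquad\tau=\tau_{n,q,\phi},$$
so Theorem 1 gives their (2.4a) and (2.4b) with $K=3$ and $C=5/2$. Subdividing the slices gives their Theorem 2.1′.

### Previous proofs

The proof in [4] applies Talagrand's inequality to each slice and takes a union bound. Almost all the difficulty lies in that inequality. It is needed for both tails, around the mean, with the Poisson logarithm, and with variance parameter $E\sup_f\sum_i f(X_i)^2$. The main approaches to it are the following.

- Talagrand [13] proves an isoperimetric inequality by induction, using a delicate lemma on kernels. Panchenko [10] shortened the proof of that lemma. He later gave an approach by symmetrization that takes the convex distance inequality as input [11].
- Ledoux's entropy method [6], refined by Massart [8] and streamlined in [7], is the simplest complete route I know. It uses tensorization of entropy and Herbst's differential inequality. It proves a Poisson bound for nonnegative classes, then a Bernstein bound, and joins the two by truncation.
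- Bousquet [2] and Klein and Rio [5] obtain sharp constants by finer entropy arguments, with the different variance parameter $n\sigma^2+2EZ$.
- Samson [12] obtains deviation inequalities for suprema from infimum-convolution inequalities, following Maurey [9].

### What is new

The contribution is the proof in Section 2. It uses only Jensen's inequality and conditioning. It needs no entropy, differential inequality, isoperimetry, transport duality or truncation, and no separate concentration bound for the random variance. The idea is to keep the variance correction *inside* the supremum and insert it one coordinate at a time.

The closest work in spirit is [9, 12]. The product $Ee^{a}\,Ee^{-b}$ in Lemma 2 follows Maurey, and Proposition 3 has the shape of a dual transport inequality in the sense of Bobkov and Götze [1]. To my knowledge the direct argument given here is new. The slicing in Section 3 is that of [4], shortened by working with Laplace transforms.

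Sections 2 and 3 are the whole proof of Theorem 1. Section 4 is independent of them and treats the other principal result of [4].

## 2. The Laplace transform of a supremum

Let
$$\psi(u)=2(\cosh u_+-1),\qquad u_+=\max(u,0).$$
This function is nonnegative, nondecreasing and convex. Primes on random variables denote independent copies.

**Lemma 2.** *If $a\le b$ are bounded measurable functions, then*
$$\log Ee^{a(X)}+\log Ee^{-b(X)}\le E\psi\big(a(X)-b(X')\big).$$

*Proof.* The variables $u=a(X)-b(X')$ and $w=a(X')-b(X)$ have the same law, and $u+w\le0$. Hence
$$e^u+e^w\le 2+\psi(u)+\psi(w).$$
Indeed, this is clear if $u,w\le0$. If, say, $u>0$, then $e^u+e^w\le e^u+e^{-u}=2+\psi(u)$. Taking expectations gives
$$Ee^{a(X)}\,Ee^{-b(X)}=Ee^u\le1+E\psi(u)\le e^{E\psi(u)}.\qquad\square$$

In the rest of this section the $X_i$ need only be independent. Let $\mathcal F$ be a uniformly bounded class, and put
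$$Z=\sup_{f\in\mathcal F}\sum_{i=1}^nf(X_i),\qquad c_i(f,x)=E\psi\big(f(x)-f(X_i')\big).$$

**Proposition 3.** *For $\varepsilon=1$ and for $\varepsilon=-1$,*
$$\log Ee^{\varepsilon Z}\le\varepsilon\,E\sup_{f\in\mathcal F}\sum_{i=1}^n\big(f(X_i)+\varepsilon\,c_i(f,X_i)\big).$$

*Proof.* By bounded convergence we may assume that $\mathcal F$ is finite. For $0\le k\le n$ define
$$S_k(f)=\sum_{i=1}^nf(X_i)+\varepsilon\sum_{i>k}c_i(f,X_i),\qquad M_k=E\Big[\max_fS_k(f)\,\Big|\,X_1,\dots,X_k\Big].$$
The claim is $Ee^{\varepsilon M_n}\le e^{\varepsilon M_0}$. It therefore suffices to show that $e^{\varepsilon M_k}$ is a supermartingale.

Fix $k\ge1$ and freeze $X_1,\dots,X_{k-1}$. All expectations below are over the remaining variables. Let $g$ be any element of $\mathcal F$ chosen measurably as a function of $X_k,\dots,X_n$. Integrating out $X_{k+1},\dots,X_n$, set
$$a(x)=E[S_k(g)\mid X_k=x],\qquad b(x)=E\Big[\max_fS_k(f)\,\Big|\,X_k=x\Big].$$
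Then $a\le b$ and $b(X_k)=M_k$.

Moving $X_k$ from $x$ to $y$ changes each $S_k(f)$ by exactly $f(y)-f(x)$. The function $g$ chosen at $x$ is still a competitor in the maximum at $y$. Thus
$$a(x)-b(y)\le E[g(x)-g(y)\mid X_k=x].$$
Apply $\psi$, use Jensen's inequality, and integrate $x$ and $y$ independently against the law of $X_k$. This gives $E\psi(a(X_k)-b(X_k'))\le Ec_k(g,X_k)$. By Lemma 2,
$$\log Ee^{a(X_k)}+\log Ee^{-M_k}\le Ec_k(g,X_k).\tag{1}$$

If $\varepsilon=1$, let $g$ maximize $S_k$. Then $a(X_k)=M_k$, and Jensen's inequality gives $\log Ee^{-M_k}\ge-ES_k(g)$. So (1) yields
$$\log Ee^{M_k}\le E[S_k(g)+c_k(g,X_k)]=ES_{k-1}(g)\le M_{k-1}.$$

If $\varepsilon=-1$, let $g$ maximize $S_{k-1}$. Jensen's inequality gives $\log Ee^{a(X_k)}\ge ES_k(g)$. So (1) yields
$$\log Ee^{-M_k}\le-E[S_k(g)-c_k(g,X_k)]=-ES_{k-1}(g)=-M_{k-1}.\qquad\square$$

**Corollary 4.** *Suppose that $|f(x)-f(y)|\le1$ and $Ef(X_i)=0$ for all $f,x,y,i$. Let $v\ge E\sup_f\sum_if(X_i)^2$. Then for $\lambda>0$,*
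$$\log Ee^{\pm\lambda(Z-EZ)}\le4v(\cosh\lambda-1).\tag{2}$$
*Without the assumption $Ef(X_i)=0$, this holds with $8v$ in place of $4v$.*

*Proof.* The power series of $\cosh$ gives $\psi(\lambda u)\le\psi(\lambda)u^2$ for $|u|\le1$. Apply Proposition 3 to $\lambda\mathcal F$. For every $f$, the sum of the corrections $c_i$ lies between $0$ and $\psi(\lambda)W$, where
$$W=\sup_f\sum_iE'\big(f(X_i)-f(X_i')\big)^2$$
and $E'$ integrates the copies only. Hence the left side of (2) is at most $\psi(\lambda)EW$.

In the centered case the $i$th summand of $W$ equals $f(X_i)^2+Ef(X_i)^2$, so $EW\le2v$. In general the summand is at most twice this. $\square$

## 3. Proof of Theorem 1

Apply (2) to the class $\{\pm(f-Pf):f\in\mathcal F_j\}$, whose supremum is $Z_j$, with $\lambda=s_j/t_j$. The right side of (2) is at most $2s_j/3$ in both regimes:

- If $s_j\le2v_j$, then $\lambda^2=s_j/(4v_j)\le1$, so $4v_j(\cosh\lambda-1)\le4v_j\cdot\frac23\lambda^2=\frac23s_j$.
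- If $s_j>2v_j$, then $y=e^\lambda=\sqrt{s_j/v_j}>1$, so
$$4v_j(\cosh\lambda-1)=2s_j\frac{(y-1)^2}{y^3}\le2s_j\frac{y-1}{y^2}\le\frac{s_j}2 .$$

Let $D=\max_j|Z_j-EZ_j|/t_j$. Markov's inequality and a union bound give
$$\Pr\{D\ge u\}\le2\sum_je^{-(u-2/3)s_j},\qquad u>0.\tag{3}$$
Since $|R-\beta|\le\tau D$, the case $u=1$ proves the first assertion.

For the second we may assume $p<1/2$. Then every $s_j>3\log2>2$. Integrating (3) over $u\ge1$ gives
$$ED\le1+\sum_j\frac2{s_j}e^{-s_j/3}\le1+p\le\frac32 .$$
Hence $|ER-\beta|\le\frac32\tau$. So $|R-ER|\ge\frac52\tau$ implies $|R-\beta|\ge\tau$, and the first assertion applies. $\square$

## 4. The bound for expected suprema

To estimate $\beta$, Giné and Koltchinskii prove the following theorem. Let $H:[0,\infty)\to[0,\infty)$ be nondecreasing with $H(1)>0$, and write $I(x)=\int_x^\infty u^{-2}\sqrt{H(u)}\,du$. Suppose that finite constants satisfy
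$$C_H\ge1\vee\sup_{x\ge1}\frac{xI(x)}{\sqrt{H(x)}},\qquad D_H\ge I(1),\qquad A_H\ge1\vee\sup_{x\ge2}\frac1{x^2}\log\frac{D_Hx}{4C_H\sqrt{H(x)}}.$$
This covers the regularly varying functions of [4]. The symbol $\lesssim$ hides a factor depending only on $A_H,C_H,D_H$. We write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L_2(P)$ and $L_2(P_n)$, and $N$ for covering numbers.

**Theorem 5** ([4, Theorem 3.1]). *Suppose that $Pf=0$, $|f|\le F\le1$ and $Pf^2\le\sigma^2$ for all $f\in\mathcal F$, where $0<\sigma\le\|F\|$. Suppose that $\log N(\mathcal F,L_2(P_n),t)\le H(\|F\|_n/t)$ for all $t>0$ and all samples. Put*
$$\mathcal E=E\sup_f\Big|\sum_if(X_i)\Big|,\qquad x_0=\frac{2\|F\|}\sigma,\qquad x_1=\frac{\sqrt n\|F\|}{1440C_H}.$$
*Then*
$$\mathcal E\lesssim\sigma\sqrt{nH(x_0)}\vee H(x_0),\tag{4}$$
$$\mathcal E\lesssim\sqrt n\|F\|\wedge\Big[\sigma\sqrt{nH(x_0)}\vee H(x_0\wedge x_1)\vee1\Big].\tag{5}$$
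*In particular, $\mathcal E\lesssim(1\vee c^{-1/2})\,\sigma\sqrt{nH(x_0)}$ whenever $n\sigma^2\ge cH(x_0)$ with $c>0$.*

The proof in [4] and the shorter treatment by van der Vaart and Wellner [14] both chain from the random radius $\sup_f\|f\|_n$. They bound that radius by the contraction principle and then solve an implicit inequality. We avoid these steps by chaining from a deterministic radius. This is made possible by symmetrization with a quadratic offset, a device from learning theory; see Liang, Rakhlin and Sridharan [15] and also [16].

*Proof.* Let $\mathcal E_\pm=E\sup_f\sum_i\pm f(X_i)$. Comparing with one fixed member of $\mathcal F$ gives
$$\mathcal E\le\mathcal E_++\mathcal E_-+\sqrt n\,\sigma.$$
The hypotheses are invariant under $\mathcal F\mapsto-\mathcal F$, so it suffices to estimate $\mathcal E_+$.

*Step 1: symmetrization.* Let $0\le\lambda\le1/2$ and $Tu=u+\lambda u^2$. The map $T$ is 2-Lipschitz on $[-1,1]$ and fixes $0$. It acts on vectors coordinatewise. Since $Pf=0$,
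$$f(X_i)=2\lambda Pf^2+E'\big[Tf(X_i)-Tf(X_i')-\lambda f(X_i)^2-\lambda f(X_i')^2\big].$$
Sum over $i$, move the supremum inside $E'$, and exchange $X_i$ with $X_i'$ according to independent uniform signs $\xi_i$. With $A=\{(f(X_i))_{i\le n}:f\in\mathcal F\}$ and $|\cdot|$ the Euclidean norm, we get
$$\mathcal E_+\le2\lambda n\sigma^2+2E\sup_{a\in A}\big(\langle\xi,Ta\rangle-\lambda|a|^2\big).\tag{6}$$

*Step 2: chaining.* Fix the sample. We use the elementary bounds
$$E_\xi e^{\langle\xi,z\rangle}\le e^{|z|^2/2},\qquad E\max_mY_m\le\theta^{-1}\log\sum_mEe^{\theta Y_m}\quad(\theta>0).\tag{7}$$
Together they give $E_\xi\max_{m\le M}\langle\xi,z_m\rangle\le\sqrt{2\log M}\max_m|z_m|$.

Suppose that $A_k\subset A$ is an $r2^{-k}$-net with at most $e^{h_k}$ points, where $h_0\le h_1\le\cdots$. Let $\pi_ka$ be a point of $A_k$ nearest to $a$. There are at most $e^{2h_k}$ vectors $T\pi_ka-T\pi_{k-1}a$, each of length at most $6r2^{-k}$. Telescoping gives
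$$E_\xi\sup_{a\in A}\langle\xi,Ta-T\pi_0a\rangle\le12r\sum_{k\ge1}2^{-k}\sqrt{h_k}.\tag{8}$$

First take $\lambda=0$, $r=2\sqrt n\|F\|_n$, a single point for $A_0$, and $h_k=H(2^{k-1})$. The sum in (8) is at most $I(1)$. So (6) gives $\mathcal E_+\le48D_H\sqrt n\|F\|$, and hence
$$\mathcal E\lesssim\sqrt n\|F\|.\tag{9}$$

*Step 3: the local bound.* Now fix $1\le x\le x_0$ and take
$$\lambda>0,\qquad r=\frac{2\sqrt n\|F\|}x\ge\sqrt n\,\sigma,\qquad h_k=H(2^kx\zeta),\quad\text{where }\zeta=\frac{\|F\|_n}{2\|F\|}.$$
We have $-\lambda|a|^2\le\lambda r^2-\frac\lambda2|\pi_0a|^2$. Since $|Tb|\le2|b|$, (7) with $\theta=\lambda/4$ gives
$$E_\xi\max_{b\in A_0}\Big(\langle\xi,Tb\rangle-\frac\lambda2|b|^2\Big)\le\frac{4h_0}\lambda .$$
Combining these with (6) and (8),
$$\mathcal E_+\le4\lambda r^2+\frac{8Eh_0}\lambda+24r\sum_{k\ge1}2^{-k}\sqrt{Eh_k}.\tag{10}$$

For $z\ge y\ge1$ we have $\sqrt{H(z)}/z\le I(z)\le I(y)\le C_H\sqrt{H(y)}/y$. Therefore $h_k\le C_H^2(1+\zeta^2)H(2^kx)$. As $E\zeta^2=1/4$, this gives $Eh_k\lesssim H(2^kx)$. Also
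$$\sum_{k\ge0}2^{-k}\sqrt{H(2^kx)}\le2xI(x)\le2C_H\sqrt{H(x)}.$$
Choosing $\lambda=\frac12\wedge\big(\sqrt{H(x)}/r\big)$ in (10) yields
$$\mathcal E\lesssim r+r\sqrt{H(x)}+H(x),\qquad1\le x\le x_0.\tag{11}$$

*Step 4: the choice of $x$.* Take $x=x_0\ge2$, so that $r=\sqrt n\sigma$. The definition of $A_H$ gives $\sqrt{H(2)}\ge D_He^{-4A_H}/(2C_H)$. So the second term of (11) absorbs the first, and (4) follows.

The first bound in (5) is (9). For the second there are three cases.

- If $x_1\ge x_0$, it follows from (4).
- If $1\le x_1<x_0$, take $x=x_1$ in (11). Then $r=2880C_H$, so $\mathcal E\lesssim1\vee H(x_1)$.
- If $x_1<1$, then (9) gives $\mathcal E\lesssim1$.

The last assertion of the theorem is immediate from (4). $\square$

## 5. Remarks

**Talagrand's inequality.** Section 2 also proves the inequality quoted in [4]. Let the $X_i$ be independent, $|f|\le U$ and $V\ge E\sup_f\sum_if(X_i)^2$. Rescale so that $U=1/2$. By Corollary 4,
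$$\log Ee^{\pm\lambda(Z-EZ)}\le8V(\cosh\lambda-1)\le4V\lambda(e^\lambda-1).$$
Use Markov's inequality with $\lambda=\log(1+t/(8V))$ and undo the scaling:
$$\Pr\{|Z-EZ|\ge t\}\le2\exp\Big\{-\frac t{4U}\log\Big(1+\frac{tU}{4V}\Big)\Big\}.$$
Since $\log(1+x/4)\ge\frac14\log(1+x)$, this gives [13, Theorem 1.4] with $K=16$. For absolute values, use $\mathcal F\cup-\mathcal F$.

**The last slice.** We cut the last slice at $\delta$. The displayed definitions in [4] let it run to $\rho_l\ge\delta$, but the proof there identifies $R$ with the maximum over the slices, which presupposes the cut. The cut is necessary for the lower tail in (2.4a), because functions with $\delta<\sigma_Pf\le\rho_l$ can inflate $\beta$ without affecting $R$. With the uncut definitions, Theorem 1 still gives the upper tail in (2.4a) and all of (2.4b), since $\beta$ and the variance parameter only increase.

**Uncountable classes.** Reference [4] also allows "suitably measurable" classes as in [3, Chapter 5]. For image admissible Suslin classes, the suprema above are universally measurable, and for each $\eta>0$ there is a universally measurable choice of a maximizer up to $\eta$ [3, Section 5.3]. Use such a choice for $g$ in Proposition 3, in place of the reduction to finite classes. Each of the $n$ steps then loses at most $\eta$, and we let $\eta\to0$. Nothing else changes.
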